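\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title[A short construction of time-dependent singularities]{A short construction of time-dependent singularities in the Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karch and Zheng constructed solutions of the Navier-Stokes system in $\RR^3$ which are singular on a prescribed H\"older curve and resemble a Slezkin-Landau solution near it. We give a short proof of their theorem. One explicit majorant yields existence, the weak $L^3$ bound and local boundedness off the curve, and the mean value theorem yields the profile. The solution is classical for every H\"older exponent above $\frac12$. Two counterexamples, not needed for the proof, determine how the original statement has to be read.
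\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of a viscous incompressible fluid filling $\RR^3$ obey the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0 .
\end{equation}
Karch and Zheng \cite{KZ} studied solutions which are regular except on a given curve $\Gamma=\{(\gamma(t),t):t>0\}$. Their first statement, made for H\"older exponents above $\frac34$, is contained in the following theorem.

\begin{theorem}\label{T1}
For every continuous $\gamma:\RR^+\to\RR^3$, system \eqref{NS} has a solution on $(\RR^3\times\RR^+)\setminus\Gamma$, of class $C^\infty$ in $(x,t)$, such that $u(\cdot,t)$ and $p(\cdot,t)$ are unbounded near $\gamma(t)$ for every $t>0$.
\end{theorem}

The main result of \cite{KZ}, Theorem \ref{T2} below, is finer, because it prescribes the shape of the singularity. The shape is that of a stationary jet, the \emph{Slezkin-Landau solution}
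\begin{equation}\label{SL}
V^c(x)=\frac{2}{|x|}\Big(\frac{e_1}{c-n_1}+\frac{(cn_1-1)\,n}{(c-n_1)^2}\Big),\qquad
Q^c(x)=\frac4{|x|^2}\,\frac{cn_1-1}{(c-n_1)^2},
\end{equation}
where $n=x/|x|$ and $|c|>1$; see \cite[Sec.~4.6]{B}.

The proof in \cite{KZ} is set in the pseudomeasure spaces of \cite{CK}. It uses three fixed point arguments, a Littlewood--Paley estimate of $\widehat{V^c}$, several embedding lemmas, and the regularity criteria of Luo and Tsai \cite{LT} and of Serrin \cite{S}. We know of no other proof. The Fourier method was developed further in \cite{CKPW}. The stability of these solutions is discussed in \cite{BP}, and removable moving singularities of the Stokes system are studied in \cite{KUW}.

Our proof stays in physical space. It has one fixed point argument and needs no regularity criterion. The main observation is that the obvious bound $H$ for the Stokes flow driven by a moving point force is reproduced by the nonlinearity, \emph{whatever the curve} (Lemma \ref{LH}). In the frame moving with the force, the solution then satisfies the integral equation of $V^c$ up to a less singular error.

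Several ideas are borrowed. The moving point force and the subtraction of the shifted jet come from \cite{KZ}. For the heat equation, Takahashi and Yanagida \cite{TY} had integrated the kernel along the curve. Solving a quadratic equation by pointwise domination is the method of Kalton and Verbitsky \cite{KV}, applied to \eqref{NS} by Lemari\'e-Rieusset \cite{LR18}; see also \cite{DN}. The splitting behind our weak $L^3$ bound is that of Hedberg \cite{H} and Meyer \cite{M}. Perturbative comparisons with $V^c$ for stationary flows appear in \cite{KS,MT}. Theorem \ref{T1} combines the potential flows of \cite{S} with Runge's method of moving poles.

\subsection*{Notation}
We put $\RR^+=(0,\infty)$, $V=V^c$, $Q=Q^c$, $\eps=1/|c|\le\frac12$ and $V_\gamma(x,t)=V(x-\gamma(t))$, and we define $Q_\gamma$ likewise. Repeated indices are summed, and $(\Div F)_i=\partial_jF_{ij}$. The Riesz transforms $\Rz_j$ are bounded on $L^q(\RR^3)$ and on the weak spaces $L^{q,\infty}(\RR^3)$ for $1<q<\infty$. Constants $C$ depend only on the exponents involved. Constants $N$ may also depend on $\gamma$, $c$, a time horizon and cut-off functions, and they never have to be small.

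\section{Main result}

As in \cite{KZ}, H\"older continuity is required only on bounded time intervals.

\begin{theorem}\label{T2}
Let $\gamma:[0,\infty)\to\RR^3$ be H\"older continuous with exponent $\alpha\in(\frac12,1]$. Put $\beta=2-2\alpha$ if $\alpha<1$, and take any $\beta\in(0,1)$ if $\alpha=1$. There is $c_0$, depending only on $\beta$, such that for $|c|\ge c_0$ one can find
\[
u\in L^\infty\big([0,\infty);L^{3,\infty}(\RR^3)\big),\qquad p\in L^\infty\big([0,\infty);L^{\frac32,\infty}(\RR^3)\big)
\]
with the following properties.
\begin{enumerate}[\rm(i)]
\item System \eqref{NS} holds in the sense of distributions on $(\RR^3\times\RR^+)\setminus\Gamma$.
\item On this set $u$, $p$, $\partial_tu$ and their $x$-derivatives of all orders are continuous. In particular, the solution is locally bounded and classical there.
\item For every $t>0$,
\begin{itemize}
\item $u(\cdot,t)-V^c(\cdot-\gamma(t))\in L^q(\RR^3)$ for $3<q<\frac3\beta$,
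\item $p(\cdot,t)-Q^c(\cdot-\gamma(t))\in L^q(\RR^3)$ for $\frac32<q<\frac3{1+\beta}$.
\end{itemize}
\end{enumerate}
Moreover, $|u-V_\gamma|\le N|x-\gamma(t)|^{-\beta}$ on every bounded time interval.
\end{theorem}

\begin{remark}
For $\beta=2-2\alpha$ the upper limits in (iii) are $\frac3{2-2\alpha}$ and $\frac3{3-2\alpha}$, as in \cite[Theorem 2.1]{KZ}. That theorem has no pointwise bound, and for $\alpha\le\frac34$ it gives only local boundedness in place of (ii).
\end{remark}

\begin{remark}\label{reading}
The wording of \cite[Theorem 2.1]{KZ} allows two stronger readings, which Theorem \ref{T2} does not assert. Both are false.

(a) For $\alpha>\frac34$ it says that $u,p\in C^\infty((\RR^3\times\RR^+)\setminus\Gamma)$. Serrin's criterion, from which this is deduced, gives smoothness in $x$ only. By Proposition \ref{P}(a), for some curves no pair with the remaining properties is even $C^1$ in $(x,t)$.

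(b) For $\alpha=1$ it can be read as saying that one $c$ serves for all $q<\infty$. In its proof the threshold for $|c|$ depends on $q$, as it does here; see \cite[Lemma 3.2 and Theorem 5.6]{KZ}. By Proposition \ref{P}(b), this dependence cannot be removed.
\end{remark}

We extend $\gamma$ by $\gamma(t)=\gamma(0)$ for $t<0$ and obtain $(u,p)$ by solving
\begin{equation}\label{FNS}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=\kappa\,\delta_{\gamma(t)}e_1,\qquad\Div u=0
\end{equation}
for all $t\in\RR$, where $\kappa$ is the strength of the jet. The theorem prescribes no initial datum, and starting at $t=-\infty$ avoids an initial layer.

The whole proof of Theorem \ref{T2} is in Sections \ref{EST} and \ref{PROOF}. Section \ref{POT} proves Theorem \ref{T1}. Section \ref{CEX} serves only to justify Remark \ref{reading}.

\section{Pointwise estimates}\label{EST}

\subsection{Preliminary properties}
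Let $\PP$ be the Leray projector and put $\rho(x,\tau)=|x|+\sqrt\tau$. The kernel $\OO$ of $e^{\tau\Delta}\PP$ and the kernel $K$ of $-e^{\tau\Delta}\PP\Div$ satisfy Oseen's classical bounds (see \cite[Ch.~11]{LR02})
\begin{equation}\label{oseen}
|\nabla^k\OO|\le C\rho^{-3-k},\qquad|\nabla^kK|\le C\rho^{-4-k},\qquad k\ge0 .
\end{equation}
For a matrix field $F$ we set
\[
BF(x,t)=\int_0^\infty\!\!\int_{\RR^3}K(x-y,\tau)F(y,t-\tau)\dd y\dd\tau .
\]
By scaling,
\begin{equation}\label{scal}
\begin{aligned}
\int_0^\infty\rho(x,\tau)^{-a}\dd\tau&=C|x|^{2-a}&&\text{for }a>2,\\
|x|^{-a}*|x|^{-b}&=C|x|^{3-a-b}&&\text{for }a,b<3<a+b.
\end{aligned}
\end{equation}
Hence, on any time interval $(-\infty,T]$ and for $0<b<2$,
\begin{equation}\label{weight}
|F|\le|x|^{-1-b}\quad\text{implies}\quad|BF|\le C|x|^{-b}.
\end{equation}
We also need the inequality
\begin{equation}\label{comp}
\int_0^\tau\!\!\int_{\RR^3}\rho(x-y,\tau-\sigma)^{-4}\rho(y,\sigma)^{-4}\dd y\dd\sigma\le C\rho(x,\tau)^{-3}.
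\end{equation}
By symmetry, it suffices to integrate over the set where $r=\rho(y,\sigma)$ is the smaller of the two distances. The other one is then at least $\frac12\max\{r,\rho(x,\tau)\}$. Since $\{\rho<r\}$ has measure $Cr^5$, the integral is at most $C\int_0^\infty\max\{r,\rho(x,\tau)\}^{-4}\dd r$, which gives \eqref{comp}.

\subsection{The majorant}
\begin{lemma}\label{LH}
For a continuous $\gamma:\RR\to\RR^3$, let
\[
H(x,t)=\int_0^\infty\big(|x-\gamma(t-\tau)|+\sqrt\tau\,\big)^{-3}\dd\tau .
\]
Then $H$ is locally bounded off the graph of $\gamma$. With absolute constants, $\|H(\cdot,t)\|_{L^{3,\infty}}\le C$ for all $t$, and
\begin{equation}\label{HH}
|F|\le H^2\quad\text{implies}\quad|BF|\le CH .
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho_\tau=\rho(x-\gamma(t-\tau),\tau)$. On a compact set disjoint from the graph, $\rho_\tau\ge\max\{d,\sqrt\tau\}$ for some $d>0$, so $H$ is bounded there.

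For $R>0$, the part of $H$ coming from $\tau>R^2$ is at most $2/R$. The rest has $L^2(\RR^3)$-norm at most $C\int_0^{R^2}\tau^{-3/4}\dd\tau=CR^{1/2}$. Chebyshev's inequality gives $|\{x:H>3/R\}|\le CR^3$, which is the weak $L^3$ bound.

Finally, by symmetry in $\tau$ and $\sigma$,
\begin{align*}
H^2&\le2\iint_{\rho_\sigma\ge\rho_\tau}\rho_\tau^{-3}\rho_\sigma^{-3}\dd\sigma\dd\tau\\
&\le2\int_0^\infty\rho_\tau^{-3}\int_0^\infty\max\{\rho_\tau,\sqrt\sigma\}^{-3}\dd\sigma\dd\tau
=6\int_0^\infty\rho_\tau^{-4}\dd\tau .
\end{align*}
Insert this bound and $|K|\le C\rho^{-4}$ into $BF$. Fubini's theorem and \eqref{comp} give \eqref{HH}.
\end{proof}

\subsection{Slezkin-Landau solution}
By \eqref{SL}, $|V|\le C\eps/|x|$. It is classical (see \cite[Sec.~4.6]{B} or \cite[Proposition 2.1]{CK}) that, as distributions on $\RR^3$,
\begin{equation}\label{jet}
-\Delta V+\Div(V\otimes V)+\nabla Q=\kappa\,\delta_0e_1,\qquad\Div V=0,
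\end{equation}
where
\[
\kappa=16\pi\Big(c+\frac{c^2}2\log\frac{c-1}{c+1}+\frac{4c}{3(c^2-1)}\Big)=\frac{16\pi}c+O(\eps^3).
\]
It follows that
\begin{equation}\label{jetint}
Q=\Rz_i\Rz_j(V_iV_j)+\frac{\kappa x_1}{4\pi|x|^3},\qquad
V=\kappa\int_0^\infty\OO(x,\tau)e_1\dd\tau+B(V\otimes V).
\end{equation}
Indeed, by the divergence of \eqref{jet}, the two sides of the first identity differ by a harmonic function in $L^{\frac32,\infty}$, hence by zero. Thus $-\Delta V=\PP(\kappa\delta_0e_1-\Div(V\otimes V))$. Apply $e^{\tau\Delta}$ and integrate over $\tau>0$, using $e^{\tau\Delta}V\to0$ as $\tau\to\infty$, to get the second identity.

\section{Singular potential flows}\label{POT}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose smooth curves $\gamma_k$ with $|\gamma_k-\gamma|\le2^{-k}$ on $\RR^+$, and let $E(x)=1/|x|$. We construct finite sums
\[
\phi_k(x,t)=E(x-\gamma_k(t))+\sum_{|\mu|\ge1}a_{k,\mu}(t)\,(\partial^\mu E)(x-\gamma_k(t))
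\]
with smooth coefficients, starting from $\phi_1=E(x-\gamma_1(t))$. The multipole series $E(z+d)=\sum_j(d\cdot\nabla)^jE(z)/j!$ converges locally uniformly for $|d|<|z|$. So do its derivatives, since its terms are harmonic in $(z,d)$. Use it to expand $\phi_k$, with $z=x-\gamma_{k+1}(t)$ and $d=\gamma_{k+1}(t)-\gamma_k(t)$. We have $|d|<|z|$ on the compact set
\[
D_k=\{2^{2-k}\le|x-\gamma(t)|\le k,\ 1/k\le t\le k\},
\]
so a sufficiently long partial sum $\phi_{k+1}$ satisfies $\|\phi_{k+1}-\phi_k\|_{C^k(D_k)}\le2^{-k}$.

The limit $\phi$ is smooth off $\Gamma$ and harmonic in $x$. Hence $u=\nabla\phi$ and $p=-\partial_t\phi-\frac12|u|^2$ solve \eqref{NS} there. The flux of $u$ through the sphere $|x-\gamma(t)|=r$ is $-4\pi$, as it is for $\nabla\phi_k$ with large $k$. So the mean of $|u|^2$ over this sphere is at least $r^{-4}$, while the mean of the harmonic function $\partial_t\phi$ has the form $a+b/r$. Both $u$ and $p$ are therefore unbounded as $r\to0$.
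\end{proof}

\section{Singular solutions with the Slezkin-Landau profile}\label{PROOF}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Omega\subset\RR^3\times\RR$ be the complement of the graph of the extended curve.

\textit{Step 1. Existence.} Consider the equation
\begin{equation}\label{mild}
u=Y+B(u\otimes u),\qquad Y(x,t)=\kappa\int_0^\infty\OO(x-\gamma(t-\tau),\tau)e_1\dd\tau,
\end{equation}
in the Banach space of Borel vector fields on $\Omega$ with the norm $\|u\|=\sup|u|/H$. By \eqref{oseen} and \eqref{HH}, $\|Y\|\le C\eps$ and $\|B(u\otimes\tilde u)\|\le C\|u\|\|\tilde u\|$. If $4C^2\eps<1$, the right-hand side of \eqref{mild} is a contraction of the closed ball of radius $2C\eps$. We obtain a solution with $|u|\le2C\eps H$. Put
\begin{equation}\label{press}
p=\Rz_i\Rz_j(u_iu_j)+\frac{\kappa\,(x-\gamma(t))\cdot e_1}{4\pi|x-\gamma(t)|^3}.
\end{equation}
By Lemma \ref{LH}, $u$ is locally bounded in $\Omega$ and bounded in $L^{3,\infty}$ uniformly in $t$. Hence $p$ is uniformly bounded in $L^{\frac32,\infty}$. With this pressure, \eqref{mild} is Duhamel's formula for \eqref{FNS}. The force vanishes in $\Omega$, so (i) holds.

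\textit{Step 2. The moving frame.} Fix $T>0$ and consider times $t\le T$. The displacement $h=\gamma(t)-\gamma(t-\tau)$ satisfies $|h|\le N\min\{1,\tau^\alpha\}$. Hence $|h|\le N\sqrt\tau$ and $|h|\le N\rho(x,\tau)^{2-\beta}$. The first bound gives
\begin{equation}\label{equiv}
\rho(x,\tau)\le N\rho(x+\theta h,\tau)\qquad\text{for }0\le\theta\le1 .
\end{equation}
By the second bound and the mean value theorem, any kernel $\mathcal K$ with $|\nabla\mathcal K|\le C\rho^{-a}$ then satisfies
\begin{equation}\label{mvt}
|\mathcal K(x+h,\tau)-\mathcal K(x,\tau)|\le N\rho(x,\tau)^{2-a-\beta}.
\end{equation}

Let $v(x,t)=u(x+\gamma(t),t)$, so that $|v|\le C\eps\int_0^\infty\rho(x+h,\tau)^{-3}\dd\tau$. Using \eqref{scal} with \eqref{equiv}, and then with \eqref{mvt} for $\mathcal K=\rho^{-3}$, we find
\begin{equation}\label{vb}
|v|\le N|x|^{-1},\qquad|v|\le C\eps|x|^{-1}+N|x|^{-\beta}.
\end{equation}
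Equation \eqref{mild} becomes
\[
v=\kappa\int_0^\infty\OO(x+h,\tau)e_1\dd\tau+\int_0^\infty\!\!\int_{\RR^3}K(x-y+h,\tau)(v\otimes v)(y,t-\tau)\dd y\dd\tau .
\]
By \eqref{mvt}, \eqref{vb} and \eqref{scal}, deleting $h$ changes the right-hand side by at most
\[
N|x|^{-\beta}+N|x|^{-1-\beta}*|x|^{-2}=N|x|^{-\beta}.
\]
Without $h$, it is the equation \eqref{jetint} for $V$. Thus $w=v-V$ satisfies
\[
|w|\le|B(v\otimes v-V\otimes V)|+N|x|^{-\beta}.
\]
By \eqref{vb}, we also have $|w|\le N|x|^{-1}$ and
\[
|v\otimes v-V\otimes V|\le(|v|+|V|)|w|\le C\eps|x|^{-1}|w|+N|x|^{-1-\beta}.
\]

Suppose now that $|w|\le a|x|^{-\beta}+b|x|^{-1}$ for all $t\le T$. The last two displays and \eqref{weight} give
\[
|w|\le C\eps\big(a|x|^{-\beta}+b|x|^{-1}\big)+N|x|^{-\beta},
\]
where $C$ depends only on $\beta$, and $N$ does not depend on $a,b$. Choose $c_0$ so that $C\eps\le\frac12$. Then $(a,b)$ may be replaced by $(\frac a2+N,\frac b2)$. Starting with $a=0$ and iterating, we obtain $|w|\le2N|x|^{-\beta}$. This is the pointwise bound in the theorem.

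\textit{Step 3. Singularity at the curve.} We now know that
\[
|w|\le N\min\{|x|^{-\beta},|x|^{-1}\},\qquad|v\otimes v-V\otimes V|\le N\min\{|x|^{-1-\beta},|x|^{-2}\}.
\]
The first bound is in $L^q$ for $3<q<\frac3\beta$, and the second for $\frac32<q<\frac3{1+\beta}$. By \eqref{press} and \eqref{jetint}, $p(\cdot+\gamma(t),t)-Q=\Rz_i\Rz_j(v_iv_j-V_iV_j)$. This proves (iii).

\textit{Step 4. Regularity.} Suppose that $\chi u\in L^\infty(\RR;H^s)$ for every $\chi\in C_{\rm c}^\infty(\Omega)$, where $H^s$ is the Sobolev space. This holds for $s=0$ by Step 1. Given $\chi$, take $\psi\in C_{\rm c}^\infty(\Omega)$ equal to $1$ near its support and write
\[
u=B(\psi u\otimes\psi u)+\big[Y+B\big((1-\psi^2)u\otimes u\big)\big].
\]
The space $H^s\cap L^\infty$ is an algebra. By Plancherel's theorem, $e^{\tau\Delta}\PP\Div$ maps $H^s$ to $H^{s+1/2}$ with norm at most $C(\tau^{-1/2}+\tau^{-3/4})$, which is integrable at $0$. So the first term is in $C(\RR;H^{s+1/2})$.

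Near the support of $\chi$, the kernels in the bracket are evaluated only where $\rho$ is bounded below. There, all their $x$-derivatives are bounded by $N\rho^{-3}$ and $N\rho^{-4}$ respectively. By \eqref{vb} and dominated convergence, all $x$-derivatives of the bracket are continuous in $(x,t)$. Hence $\chi u\in C(\RR;H^{s+1/2})$, and by induction $\chi u\in C(\RR;H^s)$ for every $s$.

Split $u_iu_j$ in \eqref{press} in the same way. The local part contributes an element of $C(\RR;H^s)$ for every $s$. The remote part is integrated against a smooth kernel whose derivatives are $O((1+|y|)^{-3})$, and dominated convergence applies after the shift $y\mapsto y+\gamma(t)$. So all $x$-derivatives of $p$ are continuous in $\Omega$. By \eqref{NS}, the same holds for $\partial_tu$. This proves (ii).
\end{proof}

\section{Two counterexamples}\label{CEX}

Let $\alpha>\frac34$ and $6<q<\infty$. Call a pair $u\in L^\infty(\RR^+;L^{3,\infty})$, $p\in L^\infty(\RR^+;L^{\frac32,\infty})$ \emph{$q$-admissible} if it has property (i), $u$ is continuous off $\Gamma$, and for every $t>0$
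\[
\omega:=u-V_\gamma\in L^q(\RR^3),\qquad\Pi:=p-Q_\gamma\in L^2(\RR^3).
\]
We assume neither smallness nor an initial condition. Every pair with the properties listed in \cite[Theorem 2.1]{KZ} is $q$-admissible for $6<q<\frac3{2-2\alpha}$.

\begin{proposition}\label{P}
\begin{enumerate}[\rm(a)]
\item For each $\alpha\in(\frac34,1)$ there is an $\alpha$-H\"older curve such that, for all large $|c|$, no admissible pair is $C^1$ in $(x,t)$ off $\Gamma$.
\item There is a Lipschitz curve such that, for all large $|c|$, no pair is $q$-admissible with $q\ge7c^2$.
\end{enumerate}
\end{proposition}

In this section $N$ may depend on the pair and on $q$, while $C$ may not. We fix a smooth $\chi$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\begin{lemma}\label{red}
A $q$-admissible pair satisfies \eqref{FNS} on $\RR^3\times\RR^+$, and \eqref{press} for almost all $t$. There is a bounded open interval $J$ with $\sup_J\|\omega(t)\|_{L^q}<\infty$.
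\end{lemma}

\begin{proof}
Let $\gamma_R$ be $\gamma$ mollified at scale $R^2$. Then $|\gamma_R-\gamma|+R^2|\gamma_R'|=o(R)$ locally uniformly. By (i), for small $R$ the left-hand side of \eqref{FNS} takes the same value on a test field $\varphi$ as on $\varphi\,\chi((x-\gamma_R)/R)$. Substitute $x=\gamma(t)+Ry$ and let $R\to0$. For each $t$ we have $Ru\to V$ in $L^2_{\rm loc}$ and $R^2p\to Q$ in $L^1_{\rm loc}$. The weak norms give bounds uniform in $t$, and the term with $\partial_t$ tends to zero. By \eqref{jet}, the limit is $\kappa\int\varphi_1(\gamma(t),t)\dd t$. The same cut-off gives $\Div u=0$, and \eqref{press} follows as in \eqref{jetint}.

By Fatou's lemma, $\|\omega(t)\|_{L^q}$ is lower semicontinuous. Baire's theorem provides $J$.
\end{proof}

In both proofs below, $t_0\in J$ is a dyadic rational and $\eta\in C^\infty_{\rm c}(J)$ equals $1$ near $t_0$. By \eqref{oseen}, $\|\nabla^kK(\tau)\|_{L^{s'}}\le C\tau^{-(1+k+3/s)/2}$, where $s'$ is conjugate to $s$. Hence $BF$ is bounded if $F\in L^\infty(J;L^s)$, extended by zero, and $s>3$. If $s=6$, these bounds and $\partial_\tau K=\Delta K$ also give
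\begin{equation}\label{hold}
|BF(x,t)-BF(x',t')|\le N\rho(x-x',|t-t'|)^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P}(a)]
Let $\gamma=ge_2$ with $g(t)=\sum_{k\ge0}2^{-\alpha k}\operatorname{dist}(2^kt,\mathbb Z)$. Then $|g(t)-g(t-\tau)|\le C\min\{1,\tau^\alpha\}$. All but finitely many terms vanish at $t_0$, so the term $k=l-1$ gives
\begin{equation}\label{rough}
g(t_0+R^2)-g(t_0)\ge\tfrac12R^{2\alpha}\qquad\text{for }R^2=2^{-l}\text{ and large }l.
\end{equation}
We show that the pressure inherits this roughness. Put $r=|x-\gamma(t)|$ and $\beta=2-2\alpha$. For this curve, \eqref{equiv} and \eqref{mvt} hold with $C$ in place of $N$. Hence \eqref{weight} holds with $r$ in place of $|x|$.

\textit{Step 1. Bounds near the curve.} With $G=u\otimes u-V_\gamma\otimes V_\gamma$, Lemma \ref{red} gives
\begin{equation}\label{ut}
\partial_tu=\Delta\omega-\Div G-\nabla\Pi,\qquad\Pi=\Rz_i\Rz_jG_{ij}.
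\end{equation}
Duhamel's formula for $\eta u$ can be written as
\begin{align*}
\eta\omega=B(\eta G)&+\int_0^\infty e^{\tau\Delta}(\eta'u)(t-\tau)\dd\tau\\
&+\int_0^\infty\Delta e^{\tau\Delta}\big[(\eta V_\gamma)(t)-(\eta V_\gamma)(t-\tau)\big]\dd\tau .
\end{align*}
The first integral is bounded. Since $|\nabla^ke^{\tau\Delta}V|\le C\eps\rho^{-1-k}$, the second is at most $C\eps r^{-\beta}+N$ by \eqref{mvt}, if we take $0\le\eta\le1$. The term $\omega\otimes\omega$ and the region $r\ge1$ make bounded contributions to $B(\eta G)$. Therefore
\[
|\eta\omega|\le|BF|+C\eps r^{-\beta}+N,\qquad\text{where }|F|\le C\eps r^{-1}|\eta\omega|\one_{r<1}.
\]
As $|F|\le r^{-2}+|\eta\omega|^2$, we first get $|\eta\omega|\le N/r$ for $r<1$. The iteration of Section \ref{PROOF}, with the powers $r^{-\beta},r^{-\beta/2},r^{-1}$, improves this to $C\eps r^{-\beta}+Nr^{-\beta/2}$. So in a neighbourhood $U$ of $(\gamma(t_0),t_0)$,
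\[
|\omega|\le C\eps r^{-\beta},\qquad|u|\le C\eps r^{-1},\qquad|G|\le C\eps^2r^{-1-\beta}.
\]

In a smaller neighbourhood, $u-Y-B(\one_Uu\otimes u)$ has bounded $x$-derivatives. Run Step 4 of Section \ref{PROOF} on a parabolic cylinder of radius $r/C$ around $(x,t)$, rescaled to unit size. The rescaled velocity and the derivatives of the remote terms are bounded by $C\eps+Nr$. This gives the first of the estimates
\[
|\nabla^ku|\le C\eps r^{-1-k}\quad(k\le2),\qquad\int_{r<s}|\Pi|\dd x\le C\eps^2s^{2-\beta},
\]
valid for small $r$, $s$ and $|t-t_0|$. The second holds because $\one_UG$ has norm at most $C\eps^2$ in $L^{\frac3{1+\beta},\infty}$, while the rest of $G$ contributes a bounded function near the point.

\textit{Step 2. A moment of the pressure.} Translate so that $\gamma(t_0)=0$, and put $M_s(t)=\int\chi(x/s)u_1u_2\dd x$. Fix a small $d>0$. Let $R\ll d$ and $t_0\le t\le t_0+R^2$, so that $|\gamma(t)|\le CR^{2\alpha}=o(R)$. Writing $u\otimes u=V_\gamma\otimes V_\gamma+G$ and moving the shift onto the cut-off, we get
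\[
|M_R(t)-M_R(t_0)|\le C\eps^2\big(|\gamma(t)|+R^{2-\beta}\big).
\]
By \eqref{ut} and integration by parts,
\[
|(M_d-M_R)'(t)|\le C\eps\int_{R<|x|<2d}\Big(\frac{|\omega|}{|x|^3}+\frac{|G|+|\Pi|}{|x|^2}\Big)\dd x\le C\eps^2R^{-\beta}.
\]
Hence $|M_d(t)-M_d(t_0)|\le C\eps^2R^{2\alpha}$.

Now test $\Delta p+\partial_i\partial_j(u_iu_j)=\kappa\,\partial_1\delta_{\gamma(t)}$ with $\chi(x/d)x_1x_2$. This expresses $\kappa\,\gamma(t)\cdot e_2+2M_d(t)$ through integrals of $p$ and $u\otimes u$ against fixed functions on $d\le|x|\le2d$. If $u$ and $p$ are $C^1$ off $\Gamma$, this quantity is $C^1$ near $t_0$. Then \eqref{rough} gives $\frac12|\kappa|R^{2\alpha}\le C\eps^2R^{2\alpha}+NR^2$. Letting $R\to0$ yields $|\kappa|\le C\eps^2$, which is false for large $|c|$.
\end{proof}

Part (b) rests on a mode of the linearization at $V$ which behaves like $|x|^\lambda$ with $\lambda\approx-\frac7{15c^2}$. The calculation of $\lambda$ is essentially the one behind the logarithmic term in the drag formulas of Proudman and Pearson \cite{PP} and of Brenner and Cox \cite{BC}. Jia and \v Sver\'ak \cite{JS} computed analogous exponents governing the decay at infinity.

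\begin{proof}[Proof of Proposition \ref{P}(b)]
Let $\gamma'=ge_2$, where $g$ is bounded, increasing, left-continuous, and jumps at every rational. Let $j>0$ be its jump at $t_0$. Suppose that $(u,p)$ is $q$-admissible with $q\ge7c^2$.

\textit{Step 1. A linear equation.} Put $w(x,t)=\omega(x+\gamma(t),t)$, $z=\eta(w-\gamma')$ and $F_z=V\otimes z+z\otimes V$. Duhamel's formula for $\eta w$ in the moving frame gives
\begin{equation}\label{lin}
z=BF_z+f,\qquad f=f^0-\eta ge_2,
\end{equation}
where $f^0=B(w\otimes z)+\int_0^\infty e^{\tau\Delta}(\eta'w)(t-\tau)\dd\tau$. By the continuity of $w$, this holds at all points with $x\ne0$. Since $w\in L^\infty(J;L^6\cap L^{12})$, the field $f^0$ is bounded and has the modulus of continuity \eqref{hold}. H\"older's inequality, applied separately inside and outside $|y|=\frac12\rho(x,\tau)$, gives for $t\in J$
\begin{equation}\label{apr}
\int|K(x-y,\tau)|\,|F_z(y,t-\tau)|\dd y\le N\tau^{-\frac12-\frac3{2q}}\rho(x,\tau)^{-1}.
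\end{equation}
In particular $|z|\le N(1+|x|^{-3/q})$.

The jet is invariant under the reflection $P$ in the plane $x_2=0$. So \eqref{lin} and these bounds persist if we replace $z$ by $\frac12(z(x,t)-Pz(Px,t))$ and do the same to $f^0$. From now on all fields have this symmetry. The constant ones are multiples of $e_2$.

\textit{Step 2. Reduction to an ordinary differential equation.} Let $Z$ be the space of such fields $\zeta$ on $(\RR^3\setminus\{0\})\times(-\infty,0]$ with finite norm
\[
\|\zeta\|_Z=\sup\frac{|x|^{1/2}|\zeta(x,t)|}{\Lambda},\qquad\Lambda=1+\rho(x,|t|).
\]
Define $\ell_\tau(\zeta)=e_2\cdot\int K(-y,\tau)F_\zeta(y,-\tau)\dd y$ and
\[
S\zeta(x,t)=\int_{-\infty}^0\!\int\big[\one_{s<t}K(x-y,t-s)-\one_{s<-1}K(-y,-s)\big]F_\zeta(y,s)\dd y\dd s .
\]
Then $\ell_1$ and $S:Z\to Z$ have norms at most $C\eps$. To see this, let $\|\zeta\|_Z=1$, so that $|F_\zeta|\le C\eps\big((1+\sqrt{|s|})|y|^{-3/2}+|y|^{-1/2}\big)$. We use
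\[
\int\rho(x-y,\tau)^{-a}|y|^{-b}\dd y\le C\tau^{(3-a-b)/2},\qquad a>3>b>0,
\]
which already bounds $\ell_1$. For $s<-4\Lambda^2$ the bracket is at most $C\Lambda\rho(y,|s|)^{-5}$, and this region contributes at most $C\eps\Lambda^{1/2}$. For $s>-4\Lambda^2$ we treat the two kernels separately, using also \eqref{weight}, and get $C\eps(\Lambda|x|^{-1/2}+\Lambda^{1/2})$. Finally, $\Lambda^{1/2}\le\Lambda|x|^{-1/2}$.

For a base time $t\in J$ and $R>0$, put
\begin{gather*}
z_R(x,s)=z(Rx,t+R^2s),\qquad f_R(x,s)=f(Rx,t+R^2s)-f(0,t),\\
m(R)=e_2\cdot f(0,t)+\int_{R^2}^\infty\ell_\tau(z_1)\dd\tau .
\end{gather*}
Then $z_R,f_R\in Z$. By scaling and \eqref{lin},
\begin{equation}\label{res}
z_R=(\mathrm{Id}-S)^{-1}\big(m(R)e_2+f_R\big),\qquad Rm'(R)=-2\ell_1(z_R)\quad\text{a.e.}
\end{equation}
Hence
\begin{equation}\label{ode}
|Rm'-\lambda m|\le C\eps\|f_R\|_Z,\qquad\lambda=-2\ell_1\big((\mathrm{Id}-S)^{-1}e_2\big).
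\end{equation}

\textit{Step 3. The exponent.} Let $\zeta$ be independent of time and homogeneous of degree $0$. By scaling, $2\int_0^\infty K(-rn,1)\,r\dd r=\int_0^\infty K(-n,\tau)\dd\tau$. Also, $\int_0^\infty\OO\dd\tau$ is the Stokes tensor $(\mathrm{Id}+n\otimes n)/(8\pi|x|)$. Differentiating it, we obtain
\[
-2\ell_1(\zeta)=\big\langle n_2\,\big(3(V\cdot n)n-V\big)\cdot\zeta\big\rangle,
\]
where $\langle\cdot\rangle$ is the mean over the unit sphere. On this sphere, \eqref{SL} gives
\[
3(V\cdot n)n-V=\frac{10n_1n-2e_1}c+\frac{(14n_1^2-4)n-2n_1e_1}{c^2}+O(\eps^3).
\]
Moreover, $V=c^{-1}\Delta\Psi+O(\eps^2/|x|)$ with the solenoidal field $\Psi=\frac12(3|x|e_1-x_1n)$. Put
\[
\zeta^0=\partial_2\Psi=\tfrac12(3n_2e_1-n_1e_2+n_1n_2n).
\]
The leading part of $K(\cdot,\tau)*F_{e_2}$ is $-c^{-1}\Delta e^{\tau\Delta}\zeta^0$. Since $\zeta^0$ is odd, this vanishes at $x=0$, and its integral over $\tau>0$ is $c^{-1}\zeta^0$. Thus $(\mathrm{Id}-S)^{-1}e_2=e_2+c^{-1}\zeta^0+O(\eps^2)$ in $Z$. We have $(10n_1n-2e_1)\cdot\zeta^0=(14n_1^2-3)n_2$, and $\langle n_1n_2^2\rangle=0$, $\langle n_2^2\rangle=\frac13$, $\langle n_1^2n_2^2\rangle=\frac1{15}$. Therefore
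\[
\lambda=c^{-2}\big\langle(28n_1^2-7)n_2^2\big\rangle+O(\eps^3)=-\frac7{15c^2}+O(\eps^3).
\]

\textit{Step 4. Contradiction.} Since $\frac37<\frac7{15}$, we have $\frac3q<-\lambda$ for large $|c|$. By \eqref{apr}, $m(R)=O(R^{-3/q})$, so $R^{-\lambda}m(R)\to0$ as $R\to0$. Integrating \eqref{ode} from $0$ gives
\begin{equation}\label{mb}
|m(R)|\le C\eps\int_0^R\Big(\frac rR\Big)^{|\lambda|}\|f_r\|_Z\,\frac{\mathrm{d}r}r .
\end{equation}
We compute $z(Re_1,t_0)$ as $R\to0$ from two base times, using $\|\zeta\|_Z\le\sup\Lambda^{-1/2}|\zeta|$.

For $t=t_0$, the left continuity of $g$ and \eqref{hold} give $\|f_r\|_Z\to0$ as $r\to0$. By \eqref{mb} and \eqref{res}, $z(Re_1,t_0)=z_R(e_1,0)\to0$.

For $t=t_0+R^2$, we have $f_r=je_2\one_{s\le-R^2/r^2}+o(1)$ in $Z$, uniformly for $r\le R$. Hence $\|f_r\|_Z\le j(r/R)^{1/2}+o(1)$, and \eqref{mb} gives $|m(R)|\le C\eps j+o(1)$. By \eqref{res}, $z(Re_1,t_0)=z_R(e_1,-1)$ differs from $je_2$ by at most $C\eps j+o(1)$.

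The two conclusions are incompatible when $C\eps<1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} G.~K.~Batchelor, \emph{An Introduction to Fluid Dynamics}, Cambridge University Press, 1967.
\bibitem{BP} Z.~Bradshaw, D.~Palmer, \emph{Singular stationary Navier-Stokes flows: examples and stability}, arXiv:2606.22291.
\bibitem{BC} H.~Brenner, R.~G.~Cox, \emph{The resistance to a particle of arbitrary shape in translational motion at small Reynolds numbers}, J. Fluid Mech. 17 (1963), 561--595.
\bibitem{CK} M.~Cannone, G.~Karch, \emph{Smooth or singular solutions to the Navier-Stokes system?}, J. Differential Equations 197 (2004), 247--274.
\bibitem{CKPW} M.~Cannone, G.~Karch, D.~Pilarczyk, G.~Wu, \emph{Stability of singular solutions to the Navier-Stokes system}, arXiv:2012.12714.
\bibitem{DN} N.~A.~Dao, Q.-H.~Nguyen, \emph{Nonstationary Navier-Stokes equations with singular time-dependent external forces}, C. R. Math. Acad. Sci. Paris 355 (2017), 966--972.
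\bibitem{H} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{JS} H.~Jia, V.~\v Sver\'ak, \emph{Refined asymptotics of the steady Navier Stokes equation around small Landau solutions}, arXiv:2605.24200.
\bibitem{KV} N.~J.~Kalton, I.~E.~Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
\bibitem{KZ} G.~Karch, X.~Zheng, \emph{Time-dependent singularities in the Navier-Stokes system}, Discrete Contin. Dyn. Syst. 35 (2015), 3039--3057. Statements are cited from arXiv:1401.3679.
\bibitem{KS} A.~Korolev, V.~\v Sver\'ak, \emph{On the large-distance asymptotics of steady state solutions of the Navier-Stokes equations in 3D exterior domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 303--313.
\bibitem{KUW} H.~Kozono, E.~Ushikoshi, F.~Wakabayashi, \emph{Removable time-dependent singularities of solutions to the Stokes equations}, J. Differential Equations 342 (2023), 472--489.
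\bibitem{LR02} P.~G.~Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LR18} P.~G.~Lemari\'e-Rieusset, \emph{Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity}, J. Funct. Anal. 274 (2018), 659--694.
\bibitem{LT} Y.~Luo, T.-P.~Tsai, \emph{Regularity criteria in weak $L^3$ for 3D incompressible Navier-Stokes equations}, Funkcial. Ekvac. 58 (2015), 387--404.
\bibitem{M} Y.~Meyer, \emph{Wavelets, paraproducts, and Navier-Stokes equations}, in: Current Developments in Mathematics 1996, International Press, 105--212.
\bibitem{MT} H.~Miura, T.-P.~Tsai, \emph{Point singularities of 3D stationary Navier-Stokes flows}, J. Math. Fluid Mech. 14 (2012), 33--41.
\bibitem{PP} I.~Proudman, J.~R.~A.~Pearson, \emph{Expansions at small Reynolds numbers for the flow past a sphere and a circular cylinder}, J. Fluid Mech. 2 (1957), 237--262.
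\bibitem{S} J.~Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 9 (1962), 187--195.
\bibitem{TY} J.~Takahashi, E.~Yanagida, \emph{Time-dependent singularities in the heat equation}, Commun. Pure Appl. Anal. 14 (2015), 969--979.
\end{thebibliography}
\end{document}
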